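\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Card}{\operatorname{Card}}

\begin{document}

\title{Universal Complete Sets of Time-Frequency Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every lattice produces an incomplete Gabor system for some Schwartz window. We construct an explicit uniformly discrete set whose Gabor system is complete for every continuous integrable window. Such sets exist in all dimensions. For the Schwartz windows on the line, one can attain the critical density. For arbitrary $L^2$-windows, an arbitrarily slow growth of the local density is enough. However, no uniformly discrete set gives a lower frame bound which is uniform in the window.
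\end{abstract}

\section{Introduction}

\noindent{\bf Gabor Systems}. We write $e(t):=e^{2\pi it}$, $\T:=\R/\Z$, and $|z|$ for the maximum norm of a vector $z$. A {\it window} is a non-zero function $g\in L^2(\R)$. Its time-frequency shifts are
$$\pi(z)g(t):=e(\xi t)g(t-x),\quad z=(x,\xi)\in\R^2.$$
A set $\La\subset\R^2$ generates the {\it Gabor system} $G(g,\La):=\{\pi(\lambda)g,\ \lambda\in\La\}$.

The short-time Fourier transform of $f\in L^2(\R)$ is the continuous function
$$V_gf(x,\xi):=\langle f,\pi(x,\xi)g\rangle=\int_\R f(t)\overline{g(t-x)}e(-\xi t)\,dt.$$
It satisfies $\|V_gf\|_2=\|f\|_2\|g\|_2$, see \cite{G}. So $G(g,\La)$ is complete in $L^2(\R)$ if and only if
$$f\in L^2(\R),\ V_gf|_\La=0\ \Rightarrow\ V_gf=0.$$
When $f$ and $g$ are fixed, we write $V$ for $V_gf$.

\medskip\noindent{\bf Separation and Density}. We call $\La$ {\it uniformly discrete} (u.d.) if the distances between its points are bounded away from zero. It has {\it uniform density} $D(\La)$ if every square $z+[0,r]^2$ contains $D(\La)r^2+o(r^2)$ of its points as $r\to\infty$, uniformly in $z$.

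\medskip\noindent{\bf Universality Problem}. Let us say that $\La$ is {\it universal} for a class of windows if $G(g,\La)$ is complete in $L^2(\R)$ for every window $g$ in this class.

\medskip\noindent{\bf Problem}. {\it Do the standard classes of windows, such as the Schwartz space or the Feichtinger algebra, admit u.d. universal sets?}

\medskip
The difficulty is that these windows have no analyticity. The function $V_gf$ may be supported by an arbitrarily thin strip of any direction, or by an arbitrarily small neighbourhood of a lattice.

In Sec. 3 we give a positive answer for the class of all continuous integrable windows, which contains both spaces above. In Sec. 4 we find the smallest uniform density of a universal set for the Schwartz space. In Sec. 5 we treat all integrable windows, and then all windows. The sets obtained there are discrete but not u.d., and for these two classes the Problem remains open. In Sec. 6 we show that universal completeness is never uniformly stable. Sec. 7 extends the main result to several variables.

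\section{Known Results}

\noindent{\bf Lattices}. The completeness problem for Gabor systems goes back to von Neumann. Perelomov \cite{P} and Bargmann, Butera, Girardello and Klauder \cite{B} proved that for the Gaussian window the system $G(g,a\Z\times b\Z)$ is complete exactly when $ab\leq1$.

For a general window, $G(g,\Z^2)$ is complete if and only if the Zak transform of $g$ is non-zero a.e., see \cite{G}. This transform is real-analytic when $g$ and $\hat g$ decay exponentially, so $\Z^2$ is universal for such windows. Gr\"ochenig, Haimi and Romero \cite{GHR} proved that every lattice $a\Z\times b\Z$ with rational $ab\leq1$ is universal for the products of a Gaussian with an exponential sum, or with a rational function without real poles. They point out that their result depends on analyticity and fails in the Schwartz space.

\medskip\noindent{\bf Irregular Sets}. For the Gaussian window, completeness is a uniqueness problem in the Fock space, see \cite{SW,ALS,BBK}. Recently, de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT} constructed u.d. sets on which even $|V_gf|$ determines $f$ up to a unimodular factor, provided $g$ is a polynomial times the Gaussian. They note that one set can serve all these windows, and ask about much larger classes. Any such set must be universal in our sense. We consider only this linear question, which we have not seen stated separately.

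\medskip\noindent{\bf Exponential Systems}. The corresponding problem for exponentials is well understood. Olevskii and Ulanovskii \cite{OU08} found u.d. sets of density one whose exponentials are complete in $L^2(S)$ for all bounded sets $S$ of measure less than one. Bertolini, Florit-Simon, Liehr and Taylor \cite{BFLT} removed the boundedness assumption by using simple quasicrystals, whose sampling properties were discovered by Matei and Meyer \cite{MM}.

These constructions do not carry over to Gabor systems, because {\it a universal set for the Schwartz space must meet every strip in the plane}. Indeed, take smooth compactly supported $f,g$ with $\operatorname{supp}f-\operatorname{supp}g\subset(a,b)$. Then $V_gf$ vanishes outside the strip $a<x<b$. The fractional Fourier transforms preserve the Schwartz space and rotate $|V_gf|$, which gives all other directions.

This rules out lattices and products of two u.d. subsets of $\R$. It also rules out cut-and-project sets, since on such a set some non-trivial character is uniformly close to a constant.

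\section{Continuous Integrable Windows}

\begin{theorem}\label{t1}
There is a u.d. set $\La\subset\R^2$ such that $G(g,\La)$ is complete in $L^2(\R)$ for every non-zero continuous function $g\in L^1(\R)\cap L^2(\R)$.
\end{theorem}

\subsection{Construction}

The set consists of three parts, $\La:=\La_0\cup\La_1\cup\La_2$. The first one is a lattice with a cone removed:
$$\La_0:=(\Z\times\tfrac12\Z)\setminus C,\qquad C:=\{(x,\xi):\xi\geq|x|\}.$$

Set $K_n:=\Z\cap[4^n,2\cdot4^n]$, $n\in\N$. Choose a sequence $\alpha_n\in[0,1)$ in which every rational number from $[0,1)$ occurs infinitely often, and set
$$\La_1:=\bigcup_{n\in\N}(K_n+\tfrac12)\times(\Z+\alpha_n),\qquad \Omega:=\{z\in\R^2:\dist(z,\La_1)>\tfrac14\}.$$
The set $\Omega$ is open and invariant under the shifts by $(0,\pm1)$. It contains the half-plane $x<0$, and it contains an interval of every vertical line.

Finally, choose points $(x_n,\beta_n)\in\Omega\cap(\R\times[0,1))$ so that every rational point of this set occurs infinitely often. Inserting copies of $(0,0)$ into the sequence, we may assume that $|x_n|\leq n$. Set
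$$\La_2:=\bigcup_{n\in\N}\{x_n\}\times(K_n+\beta_n).$$

Within each of the three parts the distances are at least $1/2$, and so is the distance from $\La_0$ to $\La_1$. We also have $\La_2\subset\Omega$, and $\xi\geq|x|+3$ on $\La_2$. Hence all distances in $\La$ are at least $1/4$.

The sets $\La_0$ and $\La_1$ will force $f$ or $g$ to vanish on a periodic open set. Then every function $V(x,\cdot)$ has a periodic spectral gap. For such functions we use a device of Olevskii and Ulanovskii \cite[Sec. 3]{OU17}, related to earlier work of Landau \cite{La}: one periodizes, and samples on disjoint blocks of integers shifted by a dense sequence.

\subsection{Removing a Cone from a Lattice}

We order the plane lexicographically: $(x,\xi)\prec(x',\xi')$ if $\xi<\xi'$, or if $\xi=\xi'$ and $x<x'$.

\begin{lemma}\label{l1}
Let $L$ be a translate of $a\Z\times b\Z$, where $a,b>0$ and $ab<1$. Let $f,g\in L^2(\R)$. Then the set $\{\lambda\in L:V(\lambda)\ne0\}$ has no first element. In particular, it is empty whenever it is finite or lies in $C$.
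\end{lemma}

The case of a finite set is close to Linnell's theorem \cite{Li}, whose proof uses von Neumann algebras. We give a direct argument with determinants. Its second step is the approximation argument of Ramanathan and Steger \cite{RS}.

\begin{proof}
1. Assume that $z$ is the first element. Replacing $g$ with $\pi(z)g$ and normalizing, we may suppose that $z=0$, $L=a\Z\times b\Z$ and $\|f\|_2=\|g\|_2=1$. Set $c:=|V(0)|>0$.

For $R\in\N$, let $L_R:=L\cap[0,R)^2$, $N:=\Card L_R$ and $n:=R^2$. Then $n<N$, and $n/N\to ab$ as $R\to\infty$. Define operators $A,B:l^2(L_R)\to L^2(\R)$ by
$$A\delta_\lambda:=\pi(\lambda)f,\qquad B\delta_\lambda:=\pi(\lambda)g.$$
The entries of the matrix $M:=B^*A$ satisfy
$$|M_{\lambda\mu}|=|\langle\pi(\mu)f,\pi(\lambda)g\rangle|=|V(\lambda-\mu)|.$$
They vanish for $\lambda\prec\mu$. So $M$ is triangular, and
\begin{equation}\label{det}
|\det M|=c^N.
\end{equation}

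2. The functions $\varphi_q:=\pi(q){\bf 1}_{[0,1]}$, $q\in\Z^2$, form an orthonormal basis. Let $P$ be the orthogonal projection onto the span of the $n$ functions $\varphi_q$ with $q\in[0,R)^2$.

Fix $\epsilon>0$. The set $\{\pi(w)f:w\in[0,1]^2\}$ is compact in $L^2(\R)$. So for some $r$ it lies within $\epsilon$ of the span of $\varphi_q$, $|q|\leq r$. For $p\in\Z^2$, the operator $\pi(p)$ maps $\varphi_q$ to a multiple of $\varphi_{p+q}$. Therefore $\|(I-P)\pi(\lambda)f\|_2\leq\epsilon$ for every $\lambda\in L_R$ whose distance from the boundary of $[0,R]^2$ exceeds $r+1$. There are only $O(R)$ other points in $L_R$. Since $\epsilon$ is arbitrary, the Hilbert--Schmidt norms satisfy
\begin{equation}\label{hs}
\|A\|_{HS}^2=\|B\|_{HS}^2=N,\qquad \|(I-P)A\|_{HS}^2=o(N),\quad R\to\infty.
\end{equation}

3. Let $s_1\geq\dots\geq s_N$ be the singular values of $M$. The trace norm of a product is at most the product of the Hilbert--Schmidt norms. Also, $M=B^*PA+B^*(I-P)A$, where the first term has rank at most $n$. Hence (\ref{hs}) gives
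$$\sum_{j\leq n}s_j\leq N,\qquad \sum_{j>n}s_j\leq\|B\|_{HS}\|(I-P)A\|_{HS}=o(N).$$
We apply the inequality between the arithmetic and geometric means to each sum. By (\ref{det}),
$$c=\Big(\prod_{j=1}^Ns_j\Big)^{1/N}\leq\Big(\frac Nn\Big)^{n/N}\Big(\frac{o(N)}{N-n}\Big)^{1-n/N}.$$
Since $ab<1$, the right-hand side tends to zero, which is a contradiction.

For the last statement, observe that every half-plane $\xi\leq T$ contains only finitely many points of $L\cap C$. So every non-empty subset of $L\cap C$ has a first element.
\end{proof}

\subsection{Periodization and Gaps}

For $x,\beta\in\R$, set
$$H_{x,\beta}(t):=\sum_{m\in\Z}f(t+m)\overline{g(t+m-x)}\,e(-\beta(t+m)).$$
This function belongs to $L^1(\T)$, and
\begin{equation}\label{per}
\int_0^1H_{x,\beta}(t)e(-mt)\,dt=V(x,m+\beta),\quad m\in\Z.
\end{equation}

We regard the Zak transform as a family of functions on $\T$:
$$Z_tf(\omega):=\sum_{m\in\Z}f(t+m)e(-m\omega).$$
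They belong to $L^2(\T)$ for a.e. $t\in\R$. By Parseval's identity, for a.e. $t$ we have
\begin{equation}\label{zak}
\int_0^1Z_tf(\omega+\beta)\,\overline{Z_{t-x}g(\omega)}\,e(k\omega)\,d\omega=e(\beta t)H_{x+k,\beta}(t),\quad k\in\Z.
\end{equation}
If $g\in L^1(\R)$, then for a.e. $t$ the series for $Z_tg$ converges absolutely, and so $Z_tg$ is continuous.

We will need Beurling's gap theorem in the following form.

\begin{lemma}\label{l2}
Let $[a_n,b_n]\subset(0,\infty)$ be disjoint intervals satisfying
$$a_n\to\infty,\qquad\sum_n\Big(\frac{b_n-a_n}{a_n}\Big)^2=\infty.$$
Assume that $F\in L^1(\T)$ vanishes a.e. on an arc, and that its Fourier coefficients vanish on all $[a_n,b_n]$, or on all $[-b_n,-a_n]$. Then $F=0$.
\end{lemma}

Beurling's theorem states that a finite complex measure on $\R$ which vanishes on such intervals, and whose Fourier transform vanishes on an interval, is zero; see \cite[Ch. VII.A]{K}. This gives Lemma \ref{l2} when the coefficients of $F$ are summable. In general, one convolves $F$ with a smooth approximate identity with shrinking supports.

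\subsection{Proof of Theorem \ref{t1}}

Let $g$ be a continuous integrable window. Assume that $V|_\La=0$ for some non-zero $f\in L^2(\R)$. Set
\begin{equation}\label{E}
E:=\{t\in\R: g(t+m)\ne0\mbox{ for some }m\in\Z\}.
\end{equation}
This set is non-empty, open and $1$-periodic.

\medskip
1. Since $V$ vanishes on $\La_0$, by Lemma \ref{l1} it vanishes on $\Z\times\frac12\Z$, and in particular on $\Z^2$. By (\ref{per}), $H_{k,0}=0$ for all $k\in\Z$. Then (\ref{zak}) gives $Z_tf\cdot\overline{Z_tg}=0$ for a.e. $t$. For a.e. $t\in E$, the function $Z_tg$ is continuous and is not identically zero. Therefore,
\begin{equation}\label{arc}
Z_tf\mbox{ vanishes a.e. on some arc, for a.e. }t\in E.
\end{equation}

2. Fix a rational $\alpha\in[0,1)$. Since $V$ vanishes on $\La_1$, we have $H_{k+1/2,\alpha}=0$ whenever $k\in K_n$ and $\alpha_n=\alpha$. There are infinitely many such blocks $K_n$. By (\ref{zak}), (\ref{arc}) and Lemma \ref{l2}, for a.e. $t\in E$,
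$$Z_tf(\omega+\alpha)\,\overline{Z_{t-1/2}\,g(\omega)}=0\quad\mbox{a.e. on }\T.$$
Outside a null set of $t$, this holds for all rational $\alpha$ simultaneously.

For a.e. $t\in E\cap(E+\frac12)$, the second factor has no zeros on some arc $J$. Then $Z_tf$ vanishes a.e. on each of the arcs $J+\alpha$, and so $Z_tf=0$. Thus $f=0$ a.e. on the open set $E\cap(E+\frac12)$. If this set is empty, then $g=0$ on $E+\frac12$. In both cases, {\it one of the functions $f,g$ vanishes a.e. on $I+\Z$ for some open interval $I$}.

\medskip
3. By Step 2, every function $H_{x,\beta}$ vanishes a.e. on an arc. Let $(x,\beta)$ be a rational point of $\Omega$ with $0\leq\beta<1$. Since $V$ vanishes on $\La_2$, formula (\ref{per}) shows that the Fourier coefficients of $H_{x,\beta}$ vanish on infinitely many blocks $K_n$. By Lemma \ref{l2}, $V(x,m+\beta)=0$ for all $m\in\Z$. These points are dense in $\Omega$, and so
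$$V|_\Omega=0.$$

4. In particular, $V(x,\cdot)=0$ for all $x<0$. This means that $f(t)g(s)=0$ for a.e. $(t,s)$ with $t<s$. Since both functions are non-zero, the support of $f$ is bounded from below, and the support of $g$ is bounded from above.

Now fix any $x\in\R$. The product $f(t)\overline{g(t-x)}$ has compact support, so its Fourier transform $V(x,\cdot)$ is entire. It vanishes on an interval, since $\Omega$ contains an interval of every vertical line. Hence $V=0$, which contradicts $\|V\|_2=\|f\|_2\|g\|_2$. \qed

\begin{remark}\rm
The removal of points from the lattice cannot be avoided: a u.d. set containing $\Z^2$ is not universal for the Schwartz space. Indeed, it stays at a positive distance from $z_0+\Z^2$ for some small $z_0\ne0$. Take $f,g$ whose Zak transforms are smooth in $(t,\omega)$ and are supported, modulo $\Z^2$, by small discs around $z_0$ and $0$, respectively. By (\ref{per}) and (\ref{zak}), $V_gf$ is supported by a small neighbourhood of $z_0+\Z^2$.
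\end{remark}

\section{Universal Sets of Critical Density}

\begin{theorem}\label{t2}
{\rm(i)} For every class of windows which is covered by countably many compact subsets of $L^2(\R)$, there is a u.d. universal set $\La$ with $D(\La)=1$. In particular, this is true for the Schwartz space.

{\rm(ii)} No u.d. set with $D(\La)<1$ is universal for the Schwartz space.
\end{theorem}

To see the scope of (i), fix a function $w\geq1$ which tends to infinity at $\pm\infty$, however slowly. The sets
$$\Big\{g:\int_\R w\,(|g|^2+|\hat g|^2)\leq n\Big\},\quad n\in\N,$$
are compact in $L^2(\R)$ by the Kolmogorov--Riesz criterion. For $w(t)=1+t^2$ they cover the Schwartz space.

Part (ii) follows from a theorem of Seip and Wallst\'en \cite{SW}: if $g$ is the Gaussian and $\Gamma$ is a u.d. set with $D(\Gamma)<1$, then every sequence in $l^2(\Gamma)$ has the form $V_gf|_\Gamma$ with $f\in L^2(\R)$. One applies it to $\La$ with one point added.

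\begin{lemma}\label{l3}
Let $L$ be as in Lemma \ref{l1}, let $z\in L$, and let $\mathcal K\subset L^2(\R)$ be compact. Given $r,\epsilon>0$, for all sufficiently large $R$ the conditions
$$g\in\mathcal K,\qquad \|f\|_2\leq1,\qquad V_gf(\lambda)=0\ \mbox{ for }\lambda\in L,\ r\leq|\lambda|\leq R,$$
imply that $|V_gf(z)|<\epsilon$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $f_j,g_j$ with $R_j\to\infty$. Passing to a subsequence, we may assume that $f_j\to f$ weakly and $g_j\to g$ in norm. Then $V_{g_j}f_j\to V_gf$ pointwise. So $|V_gf(z)|\geq\epsilon$, while $V_gf$ vanishes at all but finitely many points of $L$. This contradicts Lemma \ref{l1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}{\rm(i)}]
1. Let $\mathcal K_1\subset\mathcal K_2\subset\dots$ be compact sets which cover the class. Fix a dense sequence $z_n\in\R^2$, and set
$$L_n:=z_n+\tfrac n{n+1}\Z^2.$$
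Let $R_0:=0$. Choose $R_n>R_{n-1}+n$ inductively by Lemma \ref{l3}, applied to $L_n$, $z_n$ and $\mathcal K_n$ with $r=R_{n-1}+1$ and $\epsilon=1/n$. Set
$$\La:=\bigcup_{n\in\N}\{\lambda\in L_n:R_{n-1}+1\leq|\lambda|\leq R_n\}.$$

2. The distances in $\La$ are at least $1/2$. A square of side $r\geq1$ meets the $3$-neighbourhoods of only $O(\sqrt r)$ curves $|z|=R_n$. Each of these neighbourhoods covers an area $O(r)$ of the square. Outside them, $\La$ coincides locally with one of the sets $L_n$, whose densities $(1+1/n)^2$ tend to one. Hence $D(\La)=1$.

3. Assume that $g\in\mathcal K_m$, $\|f\|_2\leq1$ and $V|_\La=0$. Then $|V(z_n)|<1/n$ for all $n\geq m$. Every point of the plane is the limit of a subsequence of $z_n$, and so $V=0$.
\end{proof}

\section{Windows without Continuity}

\subsection{Integrable Windows}

If separation is not required, then continuity of the window is not needed, and very few points have to be added to $\Z^2$.

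\begin{theorem}\label{t3}
There is a set $\Gamma\subset\R^2$ with $\Card\{\gamma\in\Gamma:|\gamma|\leq R\}=o(R^2)$, such that $\Z^2\cup\Gamma$ is universal for the class of all integrable windows.
\end{theorem}

This is in contrast with the frame property. For a window in the Feichtinger algebra, that property can never be gained by adding a set of density zero to a lattice, see \cite[Proposition 2.6]{GHR}.

\begin{proof}
Set $J_n:=\Z\cap[2^n,2^n(1+n^{-1/2})]$, $n\geq2$. Enumerate the rationals in $[0,1)$ as $r_0,r_1,\dots$, and put $\alpha_n:=r_j$ when $n$ is an odd multiple of $2^j$. Then
\begin{equation}\label{div}
\sum_{n:\,\alpha_n=\alpha}\frac1n=\infty\quad\mbox{for every rational }\alpha\in[0,1).
\end{equation}
Let $(x_j,\beta_j)$, $j\in\N$, be all rational points of $\R\times[0,1)$, and set
$$\Gamma:=\bigcup_{n\geq2}J_n\times(\Z+\alpha_n)\ \cup\ \bigcup_{j\in\N}\{(x_j,m+\beta_j):m\in\Z,\ |m|\geq2^j\}.$$
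The two parts have $o(R^2)$ and $O(R\log R)$ points in the square $|z|\leq R$, respectively.

Assume that $g\in L^1(\R)$ and that $V$ vanishes on $\Z^2\cup\Gamma$. The set $E$ in (\ref{E}) is periodic and has positive measure. As before, the vanishing on $\Z^2$ gives (\ref{arc}). By (\ref{zak}), (\ref{div}) and Lemma \ref{l2}, for a.e. $t\in E$ we have $Z_tf(\cdot+\alpha)\overline{Z_tg}=0$ for all rational $\alpha$. Since $Z_tg$ has no zeros on some arc, we get $f=0$ a.e. on $E$.

By (\ref{per}), each $H_{x_j,\beta_j}$ is a trigonometric polynomial. It vanishes a.e. on $E$, and so it is zero. Hence $V$ vanishes at all rational points, and $V=0$.
\end{proof}

\subsection{Arbitrary Windows}

The next result is a discrete version of the theorem of Jaming \cite{J} and Janssen \cite{Ja} that a non-zero function $V_gf$ cannot be supported by a set of finite measure.

\begin{theorem}\label{t4}
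Let $h$ be a positive increasing unbounded function on $[0,\infty)$. There is a set $\La$ which is universal for the class of all windows and satisfies
$$\Card\big(\La\cap(z+[0,1)^2)\big)\leq h(|z|),\quad z\in\R^2.$$
\end{theorem}

\begin{proof}
Fix a dense sequence $z_j\in\R^2$, and let $L_j:=z_j+\Z\times\frac12\Z$. Choose increasing numbers $R_j\geq1$ with $h(R_j-1)\geq2j$, and set
$$\La:=\bigcup_{j\in\N}\{\lambda\in L_j:|\lambda|\geq R_j\}.$$
The square $z+[0,1)^2$ contains at most $2\Card\{j:R_j\leq|z|+1\}\leq h(|z|)$ points of $\La$. If $V|_\La=0$, then by Lemma \ref{l1}, $V$ vanishes on every $L_j$. So $V=0$.
\end{proof}

\section{Absence of Uniform Stability}

Here we show that Theorems \ref{t1} and \ref{t2} have no quantitative version which is independent of the window. For a u.d. set $\Gamma$, set
$$S(f,g;\Gamma):=\sum_{\gamma\in\Gamma}|V_gf(\gamma)|^2,\qquad A(\Gamma):=\inf\frac{S(f,g;\Gamma)}{\|f\|_2^2\|g\|_2^2},$$
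where the infimum is taken over all non-zero Schwartz functions $f$ and $g$.

\begin{theorem}\label{t5}
We have $A(\La)=0$ for every u.d. set $\La\subset\R^2$.
\end{theorem}

We use the multiple recurrence theorem of Furstenberg and Weiss \cite{FW}: {\it if $T_1,T_2$ are commuting homeomorphisms of a compact metric space, then there are a point $p$ and integers $m_j\to\infty$ such that $T_1^{m_j}p\to p$ and $T_2^{m_j}p\to p$.}

\begin{proof}
1. Let $T$ be the shift by $(0,1)$. Denote by $X$ the closure of $\{T^n\La,\ n\in\Z\}$ with respect to the weak convergence of sets, the empty limit being allowed. This is a compact metrizable space of sets with a common separation constant.

For Schwartz functions $f,g$, the function $V_gf$ decreases rapidly, and so $S(f,g;\Gamma)$ is continuous in $\Gamma\in X$. Replacing $g$ with its time-frequency shifts, we see that $A$ is translation invariant. Hence $A(\Gamma)\geq A(\La)$ for all $\Gamma\in X$.

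2. Choose $\Gamma\in X$ and $m_j\to\infty$ so that $T^{\pm m_j}\Gamma\to\Gamma$. Passing to a subsequence, we may assume that $e(m_jx)$ converges for every $(x,\xi)\in\Gamma$. For fixed $j$, we have $T^{\pm(m_l-m_j)}\Gamma\to T^{\mp m_j}\Gamma$ as $l\to\infty$. So, if $l(j)$ grows fast enough, the numbers $n_j:=m_{l(j)}-m_j$ satisfy
\begin{equation}\label{rec}
n_j\to\infty,\qquad T^{\pm n_j}\Gamma\to\Gamma,\qquad e(n_jx)\to1\ \mbox{ for all }(x,\xi)\in\Gamma.
\end{equation}

3. Given Schwartz functions $f,g$ of norm one, set
$$f_j(t):=(1+e(n_jt))f(t),\qquad g_j(t):=(1-e(n_jt))g(t).$$
Then $\|f_j\|_2^2\to2$, $\|g_j\|_2^2\to2$, and
$$V_{g_j}f_j(x,\xi)=(1-e(n_jx))V(x,\xi)+V(x,\xi-n_j)-e(n_jx)V(x,\xi+n_j).$$
Consider the three terms as elements of $l^2(\Gamma)$. By (\ref{rec}), the first one tends to zero, and the squared norm of each of the other two tends to $S(f,g;\Gamma)$. The inner product of these two terms tends to zero, due to the decay of $V$. Hence $S(f_j,g_j;\Gamma)\to2S(f,g;\Gamma)$, and so
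$$A(\Gamma)\leq\tfrac12S(f,g;\Gamma).$$
Taking the infimum, we get $A(\Gamma)\leq A(\Gamma)/2$. Thus $A(\La)\leq A(\Gamma)=0$.
\end{proof}

\section{Remarks}

\subsection{Several Variables}

\begin{theorem}\label{t6}
For every $d\in\N$ there is a u.d. set $\La\subset\R^{2d}$ such that $G(g,\La)$ is complete in $L^2(\R^d)$ for every non-zero continuous function $g\in L^1(\R^d)\cap L^2(\R^d)$.
\end{theorem}

Formulas (\ref{per}) and (\ref{zak}) hold in $\R^d$. So does Lemma \ref{l1}, for the lattices $a\Z^d\times b\Z^d$, the lexicographic order which starts with $\xi_1$, and the cone $C:=\{z=(x,\xi):\xi_1=|z|\}$. In its proof one takes $n=R^{2d}$, and there are $O(R^{2d-1})$ points near the boundary. We need one more gap lemma.

\begin{lemma}\label{l4}
Assume that $F\in L^1(\T^d)$ vanishes a.e. on a non-empty open set, and that for infinitely many $N\in\N$ we have $\hat F(m)=0$ whenever $N<|m|\leq N^2$. Then $F=0$.
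\end{lemma}

\begin{proof}
We may assume that $F=0$ on $[-r,r]^d$, where $0<r<1/2$. Outside this cube, the function $\psi(t):=\prod_i\cos^2\pi t_i$ is at most $q:=\cos^2\pi r<1$. On some smaller cube $Q$ it is at least $\sqrt q$.

Take $N$ as in the statement, and set $p:=N^2-N$. Let $F_N$ be the sum of the Fourier series of $F$ over $|m|\leq N$. The polynomial $\overline{F_N}\psi^p$ has degree at most $N^2$ in each variable. Therefore,
$$q^{p/2}\int_Q|F_N|^2\leq\int_{\T^d}|F_N|^2\psi^p=\int_{\T^d}F\,\overline{F_N}\,\psi^p\leq q^p\|F\|_1\|F_N\|_\infty.$$
By Tur\'an's lemma (see \cite{N}), for every arc $J$ there is a constant $c_J$ such that $\int_\T|P|^2\leq c_J^N\int_J|P|^2$ for all trigonometric polynomials $P$ of degree at most $N$. Applying it in each variable, we get $\|F_N\|_\infty^2\leq c^N\int_Q|F_N|^2$, where $c$ depends only on $Q$. Thus $\|F_N\|_\infty\leq c^Nq^{p/2}\|F\|_1\to0$, and so all Fourier coefficients of $F$ vanish.
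\end{proof}

\begin{proof}[Proof of Theorem \ref{t6}]
1. Let $u_1,\dots,u_d$ be the standard basis of $\R^d$. Below, each of the sequences $\alpha_n$, $(x_n,\beta_n)$ and $(y_n,\gamma_n)$ runs through the rational points of the indicated set, taking each of them infinitely often. With $\alpha_n\in[0,1)^d$, set
$$\La_0:=(\Z^d\times\tfrac12\Z^d)\setminus C,\qquad
\La_1:=\bigcup_{i=1}^d\bigcup_{n\in\N}\{k+\tfrac12u_i:k\in\Z^d,\ k_i\in K_n\}\times(\Z^d+\alpha_n),$$
$$\Omega:=\{z\in\R^{2d}:\dist(z,\La_1)>\tfrac18\},\qquad Y:=\{y\in\R^d:\dist(y,\tfrac12\Z^d)>\tfrac18\}.$$
Let $N_n:=2^{4^n}$, and consider the following subsets of $\Z^d$:
$$B_n:=\{m:N_n^3\leq m_1\leq2N_n^3,\ |m_i|\leq n\mbox{ for }i>1\},\qquad D_n:=\{m:N_n<|m|\leq N_n^2\}.$$
Take $(x_n,\beta_n)\in\Omega\cap(\R^d\times[0,1)^d)$ with $|x_n|\leq n$, and $(y_n,\gamma_n)\in Y\times[0,1)^d$. Set
$$\La_2:=\bigcup_{n\in\N}\{x_n\}\times(B_n+\beta_n),\qquad\La_3:=\bigcup_{n\in\N}\{y_n\}\times(D_n+\gamma_n).$$
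The union $\La$ of the four sets is u.d. Indeed, $\La_0,\La_1,\La_2$ are separated as in Sec. 3.1. The set $\La_3$ is separated from $\La_0\cup\La_1$ by the variable $x$, while the pieces of $\La_2\cup\La_3$ are separated from each other by the size of $|\xi|$.

Assume that $V|_\La=0$. Define $E$ by (\ref{E}), with $m\in\Z^d$.

2. As in Step 1 of Sec. 3.4, for a.e. $t\in E$ the function $Z_tf$ vanishes a.e. on a product of arcs $Q\subset\T^d$. Suppose also that $t-u_i/2\in E$ for all $i$. For a rational $\alpha$, the coefficients (\ref{zak}) of the function
$$Z_tf(\omega+\alpha)\,\overline{Z_{t-u_i/2}\,g(\omega)}$$
vanish whenever $k_i\in K_n$ and $\alpha_n=\alpha$. We apply Lemma \ref{l2} in the variable $\omega_i$, for a.e. value of the other variables, and then let $\alpha$ vary. This shows that $Z_tf$ still vanishes a.e. when the $i$-th factor of $Q$ is replaced with $\T$. Doing this for $i=1,\dots,d$ in turn, we get $Z_tf=0$.

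So $f=0$ a.e. on $E\cap\bigcap_i(E+u_i/2)$. If $E$ is dense, this open periodic set is non-empty. Otherwise $g$ vanishes on a non-empty open periodic set. In both cases, every $H_{x,\beta}$ vanishes a.e. on a non-empty open subset of $\T^d$.

3. Since $V$ vanishes on $\La_3$, Lemma \ref{l4} gives $V=0$ on $Y\times\R^d$. Fix a point $s$ with $g(s)\neq0$. By the continuity of $g$, we have $f=0$ a.e. on $s+Y$. This set contains $(I+\Z)\times\R^{d-1}$ for some open interval $I$.

Let $(x,\beta)$ be one of the points $(x_n,\beta_n)$. Every Fourier coefficient of $H_{x,\beta}$ with respect to $t_2,\dots,t_d$ is a function of $t_1$ which vanishes a.e. on $I$. Since $V$ vanishes on $\La_2$, Lemma \ref{l2} applies to this function. We conclude that $V|_\Omega=0$.

4. The set $\Omega$ contains $(-\infty,0)^d\times\R^d$, and so $f=0$ a.e. on $s+(-\infty,0)^d$. Fix any $x\in\R^d$. For a.e. $t$, the sequence
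$$c_m:=f(t+m)\overline{g(t+m-x)},\quad m\in\Z^d,$$
is summable and vanishes on a translate of the negative orthant.

By the definition of $\Omega$, there is a point $a\in\R^d$ such that $V(x,\xi)=0$ whenever $\dist(\xi-a,\Z^d)>1/8$. By (\ref{per}), for a.e. $t$ the continuous function $\sum_mc_me(-m\cdot\xi)$ vanishes at all these $\xi$. Integrating out all variables but one, we see that the restriction of $c_m$ to any line parallel to an axis has a Fourier series which vanishes on an arc. Applying Lemma \ref{l2} in the directions $u_1,\dots,u_d$ in turn, we get $c_m=0$ for all $m$. Hence $V(x,\cdot)=0$.
\end{proof}

\subsection{Questions}

\noindent 1. Theorem \ref{t4} stops just short of bounded local density. {\it Is there a u.d. set which is universal for all windows in $L^2(\R)$?}

Step 3 of Sec. 3.4 needs a gap which contains an interval, and we obtain such a gap only for continuous integrable windows.

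\medskip\noindent 2. The set in Theorem \ref{t1} is denser than the one in Theorem \ref{t2}. {\it Can a u.d. set with $D(\La)=1$ be universal for all continuous integrable windows, or at least for the Feichtinger algebra?}

\medskip\noindent 3. Theorem \ref{t5} allows a lower bound which depends on the window. {\it Is there a u.d. set $\La$ such that $G(g,\La)$ is a frame for every Schwartz window $g$?}

\begin{thebibliography}{99}

\bibitem{ALS} G. Ascensi, Yu. Lyubarskii, K. Seip, Phase space distribution of Gabor expansions. arXiv:0805.4166.

\bibitem{B} V. Bargmann, P. Butera, L. Girardello, J.R. Klauder, On the completeness of the coherent states. Rep. Math. Phys. 2 (1971), 221--228.

\bibitem{BBK} Yu. Belov, A. Borichev, A. Kuznetsov, Upper and lower densities of Gabor Gaussian systems. arXiv:2003.08702.

\bibitem{BFLT} S. Bertolini, E. Florit-Simon, L. Liehr, M.A. Taylor, Universal completeness of exponentials. arXiv:2609.20805.

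\bibitem{DGLT} J. de Dios Pont, J. Greilhuber, L. Liehr, M.A. Taylor, Phase retrieval from a uniformly discrete point set. arXiv:2609.28341.

\bibitem{FW} H. Furstenberg, B. Weiss, Topological dynamics and combinatorial number theory. J. Analyse Math. 34 (1978), 61--85.

\bibitem{G} K. Gr\"ochenig, Foundations of Time-Frequency Analysis. Birkh\"auser, 2001.

\bibitem{GHR} K. Gr\"ochenig, A. Haimi, J.L. Romero, Completeness of Gabor systems. J. Approx. Theory 207 (2016), 283--300; arXiv:1507.02124.

\bibitem{J} Ph. Jaming, Principe d'incertitude qualitatif et reconstruction de phase pour la transform\'ee de Wigner. C. R. Acad. Sci. Paris S\'er. I 327 (1998), 249--254.

\bibitem{Ja} A.J.E.M. Janssen, Proof of a conjecture on the supports of Wigner distributions. J. Fourier Anal. Appl. 4 (1998), 723--726.

\bibitem{K} P. Koosis, The Logarithmic Integral I. Cambridge University Press, 1988.

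\bibitem{La} H.J. Landau, A sparse regular sequence of exponentials closed on large sets. Bull. Amer. Math. Soc. 70 (1964), 566--569.

\bibitem{Li} P.A. Linnell, Von Neumann algebras and linear independence of translates. Proc. Amer. Math. Soc. 127 (1999), 3269--3277.

\bibitem{MM} B. Matei, Y. Meyer, Simple quasicrystals are sets of stable sampling. Complex Var. Elliptic Equ. 55 (2010), 947--964.

\bibitem{N} F.L. Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. St. Petersburg Math. J. 5 (1994), 663--717.

\bibitem{OU08} A. Olevskii, A. Ulanovskii, Universal sampling and interpolation of band-limited signals. Geom. Funct. Anal. 18 (2008), 1029--1052.

\bibitem{OU17} A. Olevskii, A. Ulanovskii, Discrete uniqueness sets for functions with spectral gaps. Sb. Math. 208 (2017), 863--877; arXiv:1609.04571.

\bibitem{P} A.M. Perelomov, On the completeness of a system of coherent states. Theoret. Math. Phys. 6 (1971), 156--164.

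\bibitem{RS} J. Ramanathan, T. Steger, Incompleteness of sparse coherent states. Appl. Comput. Harmon. Anal. 2 (1995), 148--153.

\bibitem{SW} K. Seip, R. Wallst\'en, Density theorems for sampling and interpolation in the Bargmann--Fock space II. J. Reine Angew. Math. 429 (1992), 107--113.

\end{thebibliography}

\end{document}
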